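# C\*-ALGEBRAS FROM TWO STRUCTURES: LIE PRODUCT AND ORDER

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider complete order-unit spaces with a continuous Lie product and an invariant cone, and add one property: commuting variables have least upper bounds among the variables commuting with them, in a way that tolerates small commutators. The resulting systems are exactly the self-adjoint parts of unital C\*-algebras with the bracket $(ab-ba)/i\hbar$, where $\hbar$ is central. The Jordan product, the complex Hilbert space and $\hbar$ are all derived. No restriction is placed on the dimension, and no spectral duality, matrix order or composition of systems is assumed.

## I. Objectives

Petrov [1] proposed to describe a Hamiltonian system by a Lie product and an invariant order alone. His hierarchy of models ends with spectral duality, where an antilattice order is taken as the mark of a quantum system. He leaves open how to specify quantum theory further in this language. Some further condition is necessary, because the hierarchy contains antilattice systems that are not operator algebras (Section VI).

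We find a condition that is necessary and sufficient. It says that commuting variables are ordered classically, and almost commuting variables almost classically. Earlier characterizations of C\*-algebras through their dynamics start from a bilinear product of observables, from transition probabilities, or from composite systems (Section VIII). Here the associative product is constructed from the cone and the bracket.

## II. Lie algebras with invariant cones

We use the model of [1] with bounded variables, requiring invariance under inner automorphisms only.

**General model (GM)+(P1).** $(A,A^+,e)$ is a complete order-unit space and a real Lie algebra with $\|[a,b]\|\le\beta\|a\|\|b\|$. Writing $\delta_a=[a,\cdot\,]$, every $\exp\delta_a$ preserves $A^+$ and fixes $e$.

Let $Z(a)=\{b:[a,b]=0\}$, and let $\max a$ be the largest value of $a$ on a state. The label (P2) is reserved, as in [1], for spectral duality, which we do not assume.

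**Property (P3).**

(a) For each $a$, the elements $0$ and $a$ have a least upper bound $a_+$ in $Z(a)$.

(b) For each $\varepsilon>0$ there is $\eta>0$ such that, for $\|a\|,\|b\|\le1$, the conditions $b\ge0$, $b\ge a$, $\|[a,b]\|<\eta$ imply $b\ge a_+-\varepsilon e$.

**Theorem.** *For a system satisfying (GM)+(P1) the following are equivalent.*

*(i) Property (P3) holds.*

*(ii) There are a unital C\*-algebra $\mathfrak A$ on a complex Hilbert space, a bounded positive invertible operator $\hbar$ commuting with $\mathfrak A$, and a unital order isomorphism of $A$ onto $\mathfrak A_{sa}$ under which*
$$[a,b]=(i\hbar)^{-1}(ab-ba).$$

*(iii) Property (P3a) holds, and there is a constant $c$ such that*
$$b\ge0,\ b\ge a\quad\Longrightarrow\quad b\ge a_+-c\,\|[a,b]\|^{1/2}e .$$

The implication (iii)⇒(i) is immediate.

*Proof of (ii)⇒(iii).* Let $\theta$ be smooth, equal to $0$ on $(-\infty,0]$ and to $\pi/2$ on $[1,\infty)$. For $s>0$ put $f=\cos\theta(a/s)$ and $g=\sin\theta(a/s)$. If $b\ge0$ and $b\ge a$, then
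$$fbf+gbg\ge gag\ge a_+-se,$$
where $a_+$ is the operator positive part. Moreover
$$b-fbf-gbg=f(fb-bf)+g(gb-bg).$$
Since $\theta'$ is smooth with compact support, the Fourier integral bounds the norm of this difference by $c_0\|ab-ba\|/s$, with $c_0$ universal. Take $s=\|ab-ba\|^{1/2}$. If $ab=ba$, let $s\to0$, which gives (P3a). ∎

The implication (i)⇒(ii) occupies the rest of this section and Sections III–V. Let $\mathcal C$ be the class of systems satisfying (P3) with a fixed $\beta$ and a fixed function $\eta(\varepsilon)$. The letter $C$ denotes constants depending only on $\mathcal C$.

**Commuting variables.** If $[a,b]=0$, then $\exp t\delta_b$ fixes $a$, hence $a_+$, so $[a_+,b]=0$. Every maximal abelian subalgebra is therefore a complete vector lattice with unit $e$. By Kakutani's theorem it is a space $C(X)$.

Thus a commuting set $S$ generates, together with $e$, a closed sublattice $C[S]\cong C(X)$. This defines functions of a variable and products of commuting variables, and inner automorphisms respect both. We regard points of $X$ as functionals. They extend to states of $A$.

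**Ultraproducts.** The class $\mathcal C$ is closed under ultraproducts. Indeed, (P3b) passes to the limit after representatives are shifted by vanishing multiples of $e$ and rescaled. It shows that $((a_n)_+)$ is the least upper bound required by (P3a). Hence $g((a_n))=(g(a_n))$ for every continuous function $g$. In particular, $a\mapsto a_+$ and $a\mapsto a^2$ are uniformly continuous on bounded sets.

**Lemma 1.** *For $a\in Z(m)$ let $m\cdot a$ be the product in $C[m,a]$. The map $a\mapsto m\cdot a$ is bounded and linear, and $m\cdot[a,b]=[m\cdot a,b]$ for $a,b\in Z(m)$.*

*Proof.* A state $\varphi$ that restricts to a point of $C[m]$ satisfies $\varphi(m\cdot a)=\varphi(m)\varphi(a)$. Such states separate $Z(m)$, which gives linearity. Now differentiate $\exp(t\delta_b)(m\cdot a)=m\cdot\exp(t\delta_b)a$. ∎

**Faces.** If $c\ge0$ and $\varphi(c)=0$ for a state $\varphi$, then $\varphi(\exp(t\delta_a)c)$ has a minimum at $t=0$. Hence
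$$\varphi\circ\delta_c=0,\qquad \varphi(\delta_a^2c)\ge0. \tag{1}$$
For $0\le k\le e$ let $F(k)$ be the set of states with $\varphi(k)=1$. For $\varphi\in F(k)$, (1) shows that
$$\Gamma_{\varphi,k}(a,b)=\varphi([a,\delta_kb])$$
is symmetric and positive semidefinite, with $\Gamma_{\varphi,k}(a,a)=-\varphi(\delta_a^2k)$.

A function $u:\mathbb R\to[0,1]$ with $u''\ge-\gamma$ satisfies $u'^2\le2\gamma$. Applying this to $\varphi(\exp(t\delta_b)k)$ for all states gives
$$\|\delta_kb\|^2\le2\max(-\delta_b^2k). \tag{2}$$
We write $f\prec k$ when $f$ and $k$ commute, $0\le k\le e$, and $kf=f$.

## III. Frequencies

Norm the complexification $A_{\mathbb C}$ by $\sup_\varphi|\varphi(z)|$. An algebra $M=C[S]\cong C(X)$ acts on it by the commuting isometries $\exp\delta_f$.

A *frequency* of a closed invariant subspace is a functional $\alpha\in M^*$ such that $\delta_fz_n-i\alpha(f)z_n\to0$ for all $f\in M$, along some net of unit vectors of the subspace. Let $\operatorname{Sp}z$ be the set of frequencies of the invariant subspace generated by $z$. We use the following standard facts [2,3].

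- $\operatorname{Sp}z$ is weak\* compact, and nonempty if $z\neq0$. The vectors with spectrum in a given closed set form a closed subspace.
- $\operatorname{Sp}[z,w]\subset\operatorname{Sp}z+\operatorname{Sp}w$.
- Smooth compactly supported multipliers $\psi(\delta_f)$, which are integrals of $\exp t\delta_f$, cut out the frequencies with $\alpha(f)\in\operatorname{supp}\psi$. The vector $\delta_fz$ is a limit of vectors whose frequencies lie in $\operatorname{Sp}z$ and have $\alpha(f)\ne0$.
- On an invariant subspace, $\|\delta_f-is\|=\sup_\alpha|\alpha(f)-s|$ for real $s$.
- A continuous seminorm $n$ invariant under $\exp t\delta_f$ satisfies Bernstein's inequality $n(\delta_fz)\le\|\delta_f\|\,n(z)$.

**Lemma 2.** *Every nonzero frequency has the form $\lambda(x-y)$, with distinct $x,y\in X$ and $0<\lambda\le\beta$.*

We call $x$ and $y$ its *ends*.

*Proof.* In an ultrapower there is $z\ne0$ with $\delta_fz=i\alpha(f)z$ for all $f\in M$. If $\alpha(f)=0$, then $f$ commutes with the real and imaginary parts of $z$, and so does $f_+$. Thus $\ker\alpha$ is a closed sublattice of codimension one containing $e$. By the Stone–Weierstrass theorem it equals $\{f:f(x)=f(y)\}$ for some $x\ne y$. ∎

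**Lemma 3.** *Let $m\in M$. If every frequency of $w$ is nonzero and has both ends in $\{m=0\}$, then $[m,w]=0$ and $m\cdot w=0$.*

*Proof.* The frequencies of $w$ annihilate $mf$ for every $f\in M$, so $\delta_{mf}w=0$. In particular $[m,w]=0$, and Lemma 1 gives $\delta_f(m\cdot w)=\delta_{mf}w=0$. Therefore $\operatorname{Sp}(m\cdot w)\subset\operatorname{Sp}w\cap\{0\}=\emptyset$. ∎

Fix $0\le k\le e$. For real $\lambda$ define
$$V_\lambda(k)=\{z:\ \delta_{g(k)}z=i\lambda(g(1)-g(0))z\ \text{ for all }g\in C[0,1]\}.$$
Then $V_0=Z(k)_{\mathbb C}$, $\overline{V_\lambda}=V_{-\lambda}$ and $[V_\lambda,V_\mu]\subset V_{\lambda+\mu}$. If $\lambda\ne0$ and $k\in M$, the frequencies of $V_\lambda$ have the form $\lambda(x-y)$ with $k(x)=1$ and $k(y)=0$.

For $z\in V_\lambda$ with $\lambda>0$, put $H_z=-i[z,\bar z]\in Z(k)$. A direct computation gives
$$-\delta_{z+\bar z}^2k=2\lambda H_z. \tag{3}$$
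So $H_z\ge0$ on $F(k)$ and $H_z\le0$ on $F(e-k)$. By Lemmas 1 and 3, $(k-k^2)\cdot H_z=0$. Together with (2), this shows that for $z\ne0$ the maximum of $H_z$ is positive and is attained on $F(k)$.

**Lemma 4.** *Let $z\in V_\lambda$, $w\in V_\mu$ and $c\in V_0$, with $\lambda,\mu,\lambda+\mu\ne0$. Then*
$$\lambda^{-1}[\delta_cz,w]=\mu^{-1}[z,\delta_cw]=(\lambda+\mu)^{-1}\delta_c[z,w].$$
*In particular, $\delta_z^2c=0$.*

*Proof.* We may take $c$ real and $M=C[k,c]$. By Lemma 2, a sum $\lambda(x-y)+\mu(x'-y')$ of frequencies of $z$ and $w$ can be a frequency only if $x=x'$ and $y=y'$. Hence $[\psi_1(\delta_c)z,\psi_2(\delta_c)w]=0$ whenever $\operatorname{supp}\psi_1\times\operatorname{supp}\psi_2$ misses the line $\mathbb R(\lambda,\mu)$.

The bounded function $(s,t)\mapsto[e^{s\delta_c}z,e^{t\delta_c}w]$ thus has its Fourier transform on that line. It is therefore constant in the direction $(\mu,-\lambda)$. Differentiation gives the first equality, and the Leibniz rule gives the second. For the last claim take $w=z$. ∎

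**Lemma 5.** *There is $\lambda_0>0$, depending only on $\mathcal C$, such that $\lambda\ge\lambda_0$ in Lemma 2.*

*Proof.* After passing to an ultrapower we have $0\ne z\in V_\lambda(k)$ for some $k$. Let $W\subset V_\lambda$ be the $V_0$-module generated by $z$. Lemma 4 and induction give $[W,W]=0$. So the closure $\mathfrak g$ of $\overline W+V_0+W$ is a Lie subalgebra, where the bar denotes conjugation. On $\mathfrak g$ we have $\|\delta_k\|\le\lambda$.

Put $b=z+\bar z$ and $u(t)=\exp(t\delta_b)k\in\mathfrak g$. Then $\|[k,u(t)]\|\le\lambda$. Also $g(u(t))=g(k)$ whenever $g(0)=g(1)$, since such a $g(k)$ commutes with $b$.

The automorphism $\exp(\pi\delta_k/\lambda)$ sends $u(t)$ to $u(-t)$, and its fixed space in $\mathfrak g$ is $V_0$. Hence the mean $m_T$ of $u$ over $[-T,T]$ lies in $Z(k)$. Moreover $\|\delta_bm_T\|\le1/T$. For $c=k-m_T$ we obtain
$$\delta_cz=i\lambda z+O(1/T).$$
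On the other hand, Lemma 2 for $C[k,c]$ gives $\|\delta_c|_{V_\lambda}\|\le2\lambda\|c\|$. Therefore $\sup_t\|u(t)-k\|\ge\frac12$, and $\|u(t)-k\|=\frac13$ for some $t$.

Suppose $\lambda$ could be arbitrarily small. An ultraproduct would then contain commuting $u,k$ with $\|u-k\|=\frac13$ and $g(u)=g(k)$ whenever $g(0)=g(1)$. The last condition forces $|u-k|\in\{0,1\}$ at each point of $C[u,k]$, a contradiction. ∎

Let $V(k)$ consist of the vectors whose $C[k]$-frequencies all have the form $\lambda(x-y)$ with $k(x)=1$, $k(y)=0$ and $\lambda\ge\lambda_0$. On $V(k)+\overline{V(k)}$ the operator $\delta_k$ has an inverse of norm at most $C$. Define a seminorm by
$$n_k(b)^2=\sup_{\varphi\in F(k)}\Gamma_{\varphi,k}(b,b).$$

**Lemma 6.** *Let $b=z+\bar z$ with $z\in V(k)$. Then $\|b\|\le Cn_k(b)$. If the coefficients $\lambda$ occurring in $\operatorname{Sp}z$ lie in an interval of length $\ell<\lambda_0$, then also*
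$$\max(-\delta_b^2k)\le n_k(b)^2+C\ell\|b\|^2 .$$

*Proof.* We prove the second claim first. Write $-\delta_b^2k=c+r$, where
$$c=[z,\delta_k\bar z]+[\bar z,\delta_kz],\qquad r=[z,\delta_kz]+[\bar z,\delta_k\bar z].$$
For $\lambda$ in the interval, $[z,\delta_kz]=[z,(\delta_k-i\lambda)z]$. So $\|r\|\le C\ell\|b\|^2$. Also $r$ lies in the range of $\delta_k$, so it vanishes on $F(k)$ and $F(e-k)$.

The frequencies of $c$ have coefficients at most $\ell$, so $c\in Z(k)$ by Lemma 5. Lemmas 1 and 3 give $(k-k^2)\cdot c=0$. Finally, $c\le n_k(b)^2$ on $F(k)$ and $c\le0$ on $F(e-k)$. Hence $c\le n_k(b)^2e$, which proves the second claim.

For small fixed $\ell$, this estimate and (2) give $\|b\|\le Cn_k(b)$. A general $b$ is cut by fixed multipliers into finitely many such pieces. The seminorm $n_k$ is invariant under $\exp t\delta_k$, so each piece has seminorm at most $Cn_k(b)$. ∎

The next lemma is the source of Planck's constant.

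**Lemma 7.** *Let $z\in V_\lambda(k)$ and $w\in V_\mu(k)$, with $\lambda,\mu>0$. If some state satisfies $\varphi(H_z)>0$ and $\varphi(H_w)=\max H_w>0$, then $\lambda=\mu$.*

*Proof.* Suppose $\delta_{H_z}w=0$. The frequencies of $w$ for $C[k,H_z]$ then satisfy $H_z(x)=H_z(y)$ and $H_z(x)\ge0\ge H_z(y)$, so both values vanish. Lemmas 3 and 1 give $H_z\cdot H_w=0$, which contradicts the hypothesis on $\varphi$. Thus $\delta_{H_z}w\ne0$, and in the same way $\delta_{H_w}z\ne0$.

We claim that $\delta_{H_z}w\ne0$ forces $\mu=\lambda$ or $\mu/\lambda\in\frac12+\mathbb Z$. The lemma follows by symmetry, since a number and its reciprocal cannot both lie in $\frac12+\mathbb Z$.

Put $E_+=\delta_z$ and $E_-=\delta_{\bar z}$, and put $\Theta=\delta_{H_z}/(i\nu)$ on $V_\nu$ for $\nu\ne0$. Then $[E_+,E_-]=-\nu\Theta$ on $V_\nu$. By Lemma 4, $\Theta$ commutes with $E_\pm$ as long as the weights involved are nonzero.

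Let $\nu$ be the largest of $\mu,\mu+\lambda,\dots$ with $\Theta|_{V_\nu}\ne0$, and choose $0\ne u\in\Theta V_\nu$. Then $E_+u=0$. Also $\Theta^nu\ne0$ for all $n$, because $\delta_{H_z}$ generates a bounded group. If $\nu,\nu-\lambda,\dots,\nu-(n-1)\lambda$ are nonzero, induction gives
$$E_+^nE_-^nu=(-1)^nc_1\cdots c_n\,\Theta^nu,\qquad c_j=j\big(\nu-\tfrac{j-1}2\lambda\big).$$

If $\nu/\lambda\notin\mathbb Z$, then $E_-^nu=0$ for large $n$. So some $c_j$ vanishes, and $\mu/\lambda\in\frac12+\mathbb Z$.

If $\nu=n\lambda$, the right side is nonzero and $E_-^nu\in V_0$. Since $E_+^2V_0=0$, we get $n=1$, and hence $\mu=\lambda$. ∎

## IV. The Hilbert space of an exposed state

Let $B\in\mathcal C$ be separable, and let $\omega$ be the only state at which some $d\in B^+$ vanishes. This section and the next construct a representation of $B$ from $\omega$.

For $j\in\mathbb Z$ put $q_j=g_j(d)$, where $g_j$ is $1$ on $[0,2^{-j-1}]$, $0$ on $[2^{-j},\infty)$, and linear in between. Then $q_{j+1}\prec q_j$.

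Let $\hat B$ be an ultrapower of $B$ for a free ultrafilter on $\mathbb N$, and let $\hat\omega$ be the limit state. Put $p_n=(q_{j+n})_{j\ge1}\in\hat B$ for $n\in\mathbb Z$. We have $p_{n+1}\prec p_n\prec q_j$ and $\hat\omega(p_n)=1$.

Let $M\cong C(X)$ be generated by all $q_j$ and $p_n$, and put
$$Y=\bigcup_n\{p_n>0\},\qquad J=C_c(Y)=\{f\in M: f\prec p_n\text{ for some }n\}.$$
For $a\in B$, compactness gives
$$\varepsilon_j(a):=\sup_{\varphi\in F(q_j)}|\varphi(a)-\omega(a)|\longrightarrow0 .$$
In particular, every state in $F(p_n)$ restricts to $\omega$ on $B$.

We use the following theorem [4]: a bounded bilinear map $\Psi$ from $C_0(Y)\times C_0(Y)$ to a Banach space that vanishes whenever $fg=0$ satisfies $\Psi(fh,g)=\Psi(f,hg)$. On $J\times J$ such a map depends only on the product $fg$.

**The basic estimate.** Let $a\in B$, and let $f,g\in M$ satisfy $fg=0$ and $f,g\prec q_j$. Then
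$$\|\delta_f\delta_ga\|\le\beta^2\|f\|\|g\|\,\varepsilon_j(a). \tag{4}$$
Indeed, a frequency with $\alpha(f)\alpha(g)\ne0$ has both ends in $\{q_j=1\}$. By Lemma 3, $(e-q_j)\cdot\delta_f\delta_ga=0$. So the norm of $\delta_f\delta_ga$ is attained on $F(q_j)$. Now apply Bernstein's inequality twice to the seminorm $\sup_{F(q_j)}|\varphi(\cdot)|$ and the vector $a-\omega(a)e$.

In particular, $\delta_f\delta_ga=0$ if $f,g\in C_0(Y)$ and $fg=0$. Thus no nonzero frequency of $a$ has both ends in $Y$. For $f,g,k\in J$ with $f,g\prec k$ we obtain
$$\delta_fa\in V(k)+\overline{V(k)},\qquad \delta_g\delta_fa=\delta_{fg}\delta_ka,\qquad \delta_f\delta_ka=\lim_{j\to\infty}\delta_f\delta_{q_j}a. \tag{5}$$
The second relation follows from [4]. The third is (4) applied to $f$ and $q_j-k$.

**The scalar product.** By (1), $\Gamma_{\omega,q_j}(a,a)$ increases with $j$, and it is bounded. Let $G=\lim_j\Gamma_{\omega,q_j}$ and $|a|^2=G(a,a)$. On $B$ we have $G=\Gamma_{\hat\omega,p_n}$ for every $n$. Applying (1) to $q_j-k$ also gives
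$$\Gamma_{\varphi,k}(a,a)\ge|a|^2\qquad(a\in B,\ k\in J,\ 0\le k\le e,\ \varphi\in F(k)). \tag{6}$$

**Lemma 8.** *For $a\in B$ and $f\in J$ we have $\|\delta_fa\|\le C\|f\|\,|a|$. Moreover $|a|\le C\|\delta_{p_n}a\|$ for every $n$.*

*Proof.* Choose $k=p_m$ with $f\prec k$, and put $b=\delta_fa$. The seminorms defined by $m_j(c)^2=\sup_{\varphi\in F(k)}\Gamma_{\varphi,q_j}(c,c)$ are invariant under the action of $M$. By (5), $m_j(b)\to n_k(b)$. Bernstein's inequality gives
$$m_j(b)\le\beta\|f\|m_j(a)\le\beta\|f\|\,|a|.$$
Lemma 6 now gives the first bound.

For the second, write $\delta_{p_n}a=\delta_ky$ with $k=p_{n-1}$ and $\|y\|\le C\|\delta_{p_n}a\|$. By the Cauchy–Schwarz inequality,
$$|a|^2=\hat\omega([a,\delta_{p_n}a])=\Gamma_{\hat\omega,k}(a,y)\le\beta|a|\,\|y\|.\qquad∎$$

Let $T$ be the real Hilbert space obtained from $(B,G)$, and let $\dot a$ be the class of $a$. By Lemma 8, the map $\dot a\mapsto\delta_{p_0}a$ embeds $T$ isomorphically into $\hat B$.

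The operators $\delta_{q_j}$ induce uniformly bounded skew-adjoint operators on $T$. By (5), they converge strongly to an operator $K$, which the embedding intertwines with $\delta_{p_{-1}}$. So $K$ is skew-adjoint, with spectrum in $\pm i[\lambda_0,\beta]$.

The map $a\mapsto\dot a$ is onto $T$. Indeed, the classes of $\delta_{q_j}a$ tend to $K\dot a$, while the norms $\|\delta_{q_j}a\|$ tend along the ultrafilter to $\|\delta_{p_0}a\|\le C|a|$. The image of the unit ball of $B$ is therefore dense in a ball of $T$, and the usual iteration from the open mapping theorem applies.

For $f\in J$ define $\Phi_f:T_{\mathbb C}\to\hat B_{\mathbb C}$ by $\Phi_f(K\dot a)=\delta_fa$. Then $\|\Phi_f\|\le C\|f\|$, each $\Phi_{p_n}$ is bounded below, and (5) gives
$$\delta_g\Phi_f(v)=\Phi_{fg}(Kv)\quad(g\in J),\qquad \delta_{q_j}\Phi_f=\Phi_f\delta_{q_j}. \tag{7}$$

We also need a lower bound. Let $k=p_n$, $k'=p_{n-1}$, $\varphi\in F(k)$, $v\in T$ and $b=\Phi_k(v)$. Choose $a,a'\in B$ with $\dot a=K\dot a'=v$. Using $\varphi\circ\delta_k=0$, then (7) and (6), we find
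$$-\varphi(\delta_b^2k')=\varphi([\delta_ka',\delta_ka])=\varphi([a,\delta_k^2a'])=\Gamma_{\varphi,k^2}(a,a)\ge|v|^2 . \tag{8}$$

**Lemma 9.** *If $T\ne0$, then $K^2=-\lambda^2$ for a single $\lambda\in[\lambda_0,\beta]$.*

*Proof.* Let $i\lambda$ and $i\mu$ lie in the spectrum of $K$, with $\lambda,\mu>0$. Choose unit vectors $v_n,u_n\in T_{\mathbb C}$ whose spectra shrink to these points. Put $z_n=\Phi_{p_0}(v_n)$ and $w_n=\Phi_{p_1}(u_n)$. In an ultrapower of $\hat B$ these define
$$z\in V_\lambda(p_{-1}),\qquad 0\ne w\in V_\mu(p_0)\cap V_\mu(p_{-1}).$$
Let $\varphi_n\in F(p_0)$ attain the supremum defining $n_{p_0}(w_n+\bar w_n)$, and let $\varphi$ be the limit state. Lemma 6 and (3) give $\varphi(H_w)=\max H_w>0$. Equations (8) and (3) give $\varphi(H_z)>0$. Lemma 7 gives $\lambda=\mu$. ∎

Until Proposition 1, divide the bracket by $\lambda$, so that $K^2=-1$. Write $T_{\mathbb C}=T_1\oplus T_{-1}$ for the eigenspaces of $K$ with eigenvalues $\pm i$, and $\dot a=\dot a_1+\dot a_{-1}$. Give $T_1$ the scalar product $\langle v,u\rangle=G(v,\bar u)$. By (7), $\Phi_f(T_{\pm1})\subset V_{\pm1}(k)$ whenever $f\prec k\in J$.

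**Lemma 10.** *Let $f,g,h\in J$.*

*(a) $[\Phi_fv,\Phi_gw]=0$ if $v,w$ both lie in $T_1$ or both lie in $T_{-1}$.*

*(b) For all $v,w\in T_{\mathbb C}$, the bracket $[\Phi_fv,\Phi_gw]$ depends on $f,g$ only through $fg$, and it commutes with $J$.*

*(c) $[\Phi_hu,[\Phi_gw,\Phi_fv]]$ depends on $f,g,h$ only through $fgh$.*

*Proof.* (a) By conjugation it suffices to treat $v,w\in T_1$. Choose $k=p_n$ with $f,g\prec k$, and put $k'=p_{n-1}$. Then $y=[\Phi_fv,\Phi_gw]$ lies in $V_2(k)\cap V_2(k')$. If $y\ne0$, then $H_y$ attains its positive maximum at some $\varphi\in F(k)$. For $z=\Phi_kv\in V_1(k')$, (8) gives $\varphi(H_z)>0$. This contradicts Lemma 7.

(b) Let $f,g$ have disjoint supports. Expanding $\delta_f\delta_g[a,b]=0$ for $a,b\in B_{\mathbb C}$ gives
$$[\Phi_fv,\Phi_gw]+[\Phi_gv,\Phi_fw]=0 .$$
Take $v\in T_1$ and $w\in T_{-1}$. Choose $h\in J$ equal to $1$ on $\operatorname{supp}f$ and to $0$ on $\operatorname{supp}g$. Then $\delta_h$ multiplies the two terms by $i$ and $-i$, so both vanish. By approximation, the bracket vanishes whenever $fg=0$, and [4] applies. Commutation with $J$ now follows from (7).

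(c) We may assume that each vector lies in $T_1$ or $T_{-1}$. By (a) and antisymmetry, we may also assume that $u$ and $v$ lie in the same one. By (a) and the Jacobi identity, $\Phi_hu$ and $\Phi_fv$ can then be exchanged. So (b) applies both to the pair $g,f$ and to the pair $g,h$. ∎

## V. The representation

From now on put $k=p_0$, $p=p_1$, $f=p_2$, and for $a\in B_{\mathbb C}$ put
$$a^\circ=a-\Phi_k(\dot a).$$
By (7), $a^\circ$ commutes with every $h\in J$ such that $h\prec k$.

For real $a$, the element $a^\circ$ takes the value $\omega(a)$ on all of $F(p)$, because $\Phi_k(\dot a)$ lies in the range of $\delta_k$. Working in $C[a^\circ,p,f]$, we see that $\pm(a^\circ-\omega(a)e)$ is bounded above by a multiple of $e-f$. Hence
$$\hat\omega\circ\delta_{a^\circ}=0,\qquad \hat\omega\big((a^\circ)^2\big)=\omega(a)^2 .$$
If $T=0$, then $a^\circ=a$, and $\omega$ is already a one-dimensional representation preserving squares and brackets. We therefore assume $T\ne0$.

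The same argument works with any $p_n$ in place of $k$. It gives
$$\omega([a,b])=\hat\omega([\Phi_{p_n}\dot a,\Phi_{p_n}\dot b]),\qquad G(a,b)=\hat\omega([\Phi_{p_n}\dot a,\Phi_{p_n}K\dot b]).$$
Consequently, for $v,u\in T_1$ and real $a,b$,
$$\hat\omega([\Phi_{p_n}v,\Phi_{p_n}\bar u])=i\langle v,u\rangle,\qquad \omega([a,b])=i\langle\dot a_1,\dot b_1\rangle-i\langle\dot b_1,\dot a_1\rangle. \tag{9}$$
Finally, $\|a-a^\circ\|$ is at most a constant times $|a|$, and squaring is uniformly continuous. So for every bounded sequence in $B$,
$$|a_n|\to0\quad\Longrightarrow\quad\omega(a_n^2)-\omega(a_n)^2\to0. \tag{10}$$

**Lemma 11.** *There are bounded operators $R(a)$ on $T_1$, linear in $a\in B_{\mathbb C}$ and skew-adjoint for real $a$, such that $\delta_{a^\circ}\Phi_f(v)=\Phi_f(R(a)v)$. Moreover, for $c=[a,b]$,*
$$\dot c_1=R(a)\dot b_1-R(b)\dot a_1 . \tag{11}$$

*Proof.* By Lemma 10(b), $\delta_f[\Phi_k\dot a,\Phi_k\dot b]=0$. Therefore $\delta_f[a,b]=\delta_{a^\circ}\delta_fb-\delta_{b^\circ}\delta_fa$. The component of this identity in $V_1(p)$ is
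$$\Phi_f(\dot c_1)=\delta_{a^\circ}\Phi_f(\dot b_1)-\delta_{b^\circ}\Phi_f(\dot a_1).$$
So the class of $\delta_{a^\circ}\Phi_f(\dot b_1)$ in $V_1(p)/\Phi_f(T_1)$ is symmetric in $a$ and $b$. It thus depends only on $\dot a_1$ and $\dot b_1$. Since $B\to T$ is onto, it defines a bounded bilinear map $S$ on $T_1\times T_1$.

By (7),
$$\delta_{q_j}S(u,v)=S(\delta_{q_j}u,v)+S(u,\delta_{q_j}v)\longrightarrow2iS(u,v).$$
But $\delta_{q_j}$ has norm at most $1$ on $V_1(p)$, by Lemma 2, and hence on the quotient. Therefore $S=0$.

This defines $R(a)$ and proves (11). Skew-adjointness follows from (9) and $\hat\omega\circ\delta_{a^\circ}=0$. ∎

We next compute $R([a,b])$. For $v\in T_1$,
$$\delta_b\Phi_fv=\Phi_f(R(b)v)+[\Phi_k\dot b_{-1},\Phi_fv],$$
and the last term commutes with $p$. Apply $\delta_a$, antisymmetrize in $a$ and $b$, and take the component on which $\delta_p=i$. By Lemma 10,
$$\Phi_f\big((R([a,b])-[R(a),R(b)])v\big)=[\Phi_k\dot a_1,[\Phi_k\dot b_{-1},\Phi_fv]]-[\Phi_k\dot b_1,[\Phi_k\dot a_{-1},\Phi_fv]].$$
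Choosing $\dot a\in T_1$ and $\dot b\in T_{-1}$ shows that we may define bounded operators $D(w,u)$ on $T_1$ by
$$\Phi_f(D(w,u)v)=-[\Phi_kw,[\Phi_k\bar u,\Phi_fv]].$$
Lemma 10 gives $D(w,u)v=D(v,u)w$. For real $a,b$ we have
$$R([a,b])=[R(a),R(b)]-D(\dot a_1,\dot b_1)+D(\dot b_1,\dot a_1). \tag{12}$$

**Lemma 12.** *There is $\kappa>0$ such that $D(w,u)v=\kappa\big(\langle w,u\rangle v+\langle v,u\rangle w\big)$.*

*Proof.* Put $g=p_3$. By (7) and Lemma 10(c),
$$\Phi_{g^3}(D(w,u)v)=-[\Phi_gw,[\Phi_g\bar u,\Phi_gv]].$$
The map $\Phi_{g^3}$ is injective, and $\delta_{a^\circ}\Phi_h=\Phi_hR(a)$ on $T_1$ for $h\prec f$. So for real $a$, the operator $R(a)$ is a derivation of the triple product $D(w,u)v$.

Take $\dot a_1=w$ and $\dot b_1=iw$ in (12). It follows that $iD(w,w)$ is a skew-adjoint derivation. Polarization gives $D(w,u)^*=D(u,w)$ and
$$[D(x,y),D(w,u)]=D(D(x,y)w,u)-D(w,D(y,x)u). \tag{13}$$

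Next let $H=H_z$ with $z=\Phi_kw$. By Lemma 10, $H$ commutes with $J$, and $\delta_H\Phi_fu=i\Phi_f(D(w,w)u)$. By (8), $H\ge\langle w,w\rangle$ on $F(k)$, while $H\le0$ on $F(e-p_{-1})$. The frequencies of $V_1(k)\cap V_1(p_{-1})$ for $C[k,p_{-1},H]$ therefore satisfy $\alpha(H)\ge\langle w,w\rangle$. Hence
$$D(w,w)\ge\langle w,w\rangle\,1. \tag{14}$$

Fix $v$, and put $L=D(v,v)$ and $L_{jl}=D(L^jv,L^lv)$. We show by induction that $L_{jl}$ depends only on $j+l$. Suppose all $L_{jl}$ with $j+l=n$ equal $P$. Then $Pv=L^{n+1}v$, and (13) gives
$$[L,P]=L_{j+1,l}-L_{j,l+1}\quad(j+l=n),\qquad [P,L]=L_{n+1,0}-L_{0,n+1}.$$
Summing the first $n+1$ equations gives $(n+1)[L,P]=-[L,P]$. So $[L,P]=0$, which completes the induction.

It follows that $D(\psi_1(L)v,\psi_2(L)v)=0$ for real continuous functions with $\psi_1\psi_2=0$. If $v\neq0$ were not an eigenvector of $L$, we would obtain nonzero $u,w$ with $D(u,w)=0$. Then $D(w,w)u=D(u,w)w=0$, contradicting (14). Thus $D(v,v)v\in\mathbb Rv$ for every $v$.

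The gradient of the quartic form $\langle D(v,v)v,v\rangle$ is $4D(v,v)v$. So this form is constant on the unit sphere, with value $2\kappa>0$ by (14). Polarization finishes the proof. ∎

**Proposition 1.** *There are $\lambda\in[\lambda_0,\beta]$ and a unital positive linear map $\pi$ from $B$ to the self-adjoint operators on a Hilbert space, having $\omega$ as a vector state, such that, for the original bracket,*
$$\pi(a^2)=\pi(a)^2,\qquad \pi([a,b])=-i\lambda\big(\pi(a)\pi(b)-\pi(b)\pi(a)\big).$$

*Proof.* We keep the rescaled bracket until the last line. On $\mathbb C\xi\oplus T_1$, with $\xi$ a unit vector, define
$$\pi(a)=\omega(a)1+\begin{pmatrix}0&\kappa^{-1/2}\langle\,\cdot\,,\dot a_1\rangle\\ \kappa^{-1/2}\dot a_1& i\kappa^{-1}R(a)\end{pmatrix}.$$
Then $\pi([a,b])=-i\kappa[\pi(a),\pi(b)]$. The upper left entry of this identity is (9), the off-diagonal entries are (11), and the lower right entry follows from (9), (12) and Lemma 12. Consequently
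$$\omega(e^{\delta_c}a)=\langle\pi(a)\zeta,\zeta\rangle,\qquad \zeta=e^{i\kappa\pi(c)}\xi. \tag{15}$$

Let $P_\xi$ be the projection onto $\mathbb C\xi$. Since $R(q_j)=\delta_{q_j}\to i$ strongly on $T_1$,
$$\pi(q_j)\longrightarrow P_\xi+(1-\kappa^{-1})(1-P_\xi) \tag{16}$$
strongly. Hence $\pi([q_j,b])\to-i[P_\xi,\pi(b)]$ strongly and boundedly. These limits include every off-diagonal self-adjoint operator. So the vectors $\zeta$ in (15) are dense in the unit sphere, up to phase. In particular, $\pi$ is positive.

Since $[a,a^2]=0$, the operators $\pi(a)$ and $\pi(a^2)$ commute. Let $(s,t)$ lie in their joint spectrum. Choose approximate joint eigenvectors $\zeta_n=e^{i\kappa\pi(c_n)}\xi$, and put $a_n=e^{\delta_{c_n}}a$. Then
$$|a_n|=\sqrt{2\kappa}\,\|(\pi(a_n)-\omega(a_n))\xi\|=\sqrt{2\kappa}\,\|(\pi(a)-\omega(a_n))\zeta_n\|\to0 .$$
Also $\omega(a_n)\to s$ and $\omega(a_n^2)\to t$. By (10), $t=s^2$. Thus $\pi(a^2)=\pi(a)^2$.

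It follows that $\pi(q_j)\pi(q_{j+1})=\pi(q_{j+1})$. The limit in (16) is therefore a projection, which forces $\kappa=1$. Restoring the scale of the bracket gives the claim. ∎

*Proof of (i)⇒(ii).* Fix $a\in A$ and $\varepsilon>0$. Let $B\ni a,e$ be a separable closed Lie subalgebra stable under positive parts. Every separable subset of $A$ lies in such a subalgebra.

By Mazur's theorem, the continuous convex function $u\mapsto\max u$ on $B$ is Gâteaux differentiable at some $u$ with $\|u-a\|<\varepsilon$. There is then a unique state $\omega$ maximizing $u$, and $\omega(a)\ge\max a-2\varepsilon$. Proposition 1 applies with $d=(\max u)e-u$.

Take an ultraproduct of these representations as $B$ increases and $\varepsilon\to0$. We obtain a map $\pi_a$ on all of $A$, satisfying the identities of Proposition 1 with a constant $\lambda_a\in[\lambda_0,\beta]$. The top of the spectrum of $\pi_a(a)$ is $\max a$.

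The direct sum $\bigoplus_a\pi_a$ is thus a unital isometric order embedding that preserves squares. Identify $A$ with its image, and put $\hbar=\bigoplus_a\lambda_a^{-1}$. Then $[a,b]=(i\hbar)^{-1}(ab-ba)$, and $A$ is closed under $a\circ b=\frac12(ab+ba)$. It remains to show that $\hbar[a,b]\in A$.

Let $I$ be the closed span of $[A,A]$. The means of $\exp(t\delta_a)[a,b]$ over long intervals tend to $0$, so $[I,A]$ spans a dense subspace of $I$. The operator identity
$$\hbar^2[[a,b],c]=4\big(b\circ(a\circ c)-a\circ(b\circ c)\big)$$
therefore gives $\hbar^2I\subset A$. For $u\in I$ we then have $\hbar^2[u,c]=[\hbar^2u,c]\in I$, and so $\hbar^2I\subset I$. Approximating $\hbar$ by polynomials in $\hbar^2$ gives $\hbar I\subset I$.

Hence $ab=a\circ b+\frac i2\hbar[a,b]\in A+iA$, and $\mathfrak A=A+iA$ is a C\*-algebra. ∎

## VI. Hierarchy of Hamiltonian systems

The theorem identifies the classical and quantum cases of [1] once (P3) is imposed. Recall that an order is an *antilattice* if only comparable pairs have least upper bounds.

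**Corollary.** *Assume (GM)+(P1)+(P3).*

*(a) The order is a lattice if and only if the bracket vanishes.*

*(b) The order is an antilattice if and only if $\mathfrak A$ is prime. In that case $\hbar$ can be taken to be a positive number, and every unital order automorphism preserves the bracket up to sign.*

*(c) If $A$ is a dual Banach space, then $\mathfrak A$ is a W\*-algebra.*

*Proof.* Part (a) is Sherman's theorem [5], and the first claim of (b) is Archbold's [6].

Since $\hbar I\subset I$, the operator $\hbar$ acts as a central multiplier on the closed commutator ideal of $\mathfrak A$. If $\mathfrak A$ is prime, this ideal is zero or prime, so $\hbar$ acts on it as a scalar.

A unital order automorphism is a Jordan automorphism [7]. On a prime algebra it is therefore an automorphism or an anti-automorphism [8]. This completes (b).

In (c), $A$ is a JBW-algebra. So $\mathfrak A$ is monotone complete with a separating family of normal states, and hence is a W\*-algebra [3,9]. ∎

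Neither half of (P3) can be discarded from the characterization.

**Example 1.** Let $A=\mathbb Re\oplus\mathfrak{su}(3)$, with the Lorentz cone defined by the Killing form. As an ordered space this is a spin factor. It satisfies (GM)+(P2) and is an antilattice, so it is quantum in the sense of [1]. But its maximal abelian subalgebras have three-dimensional circular cones. Thus (P3a) fails, and so does (ii).

**Example 2.** Let $A$ consist of the continuous Hermitian $2\times2$ matrix functions on $[0,1]$ that are real at $0$. Use the pointwise order and the bracket
$$[a,b](t)=-it\big(a(t)b(t)-b(t)a(t)\big).$$
Commuting variables commute pointwise, so (GM)+(P1)+(P3a) holds. However, $A$ has the real symmetric $2\times2$ matrices as a Jordan quotient. The Jordan quotients of $\mathfrak A_{sa}$ are self-adjoint parts of C\*-algebras, and a three-dimensional C\*-algebra is commutative. So $A$ is not unitally order isomorphic to any $\mathfrak A_{sa}$.

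Example 2 has to be infinite-dimensional.

**Proposition 2.** *If $\dim A<\infty$, then (P3a) implies (P3b).*

*Proof.* The inner automorphisms are isometries, so $A$ is a compact Lie algebra. A Cartan subalgebra is $C(X)$ with $X$ finite. Root vectors exist in $A_{\mathbb C}$ itself, so the proof of Lemma 2 shows that each root has the form $\lambda(x-y)$.

The corresponding Weyl reflection permutes $X$ and fixes the kernel of the root. It is therefore the transposition of $x$ and $y$. Hence $X$ splits into blocks, each carrying a root system of type A with one value of $\lambda$.

So $A$ is isomorphic as a Lie algebra to a sum of Hermitian matrix algebras, with $C(X)$ as the diagonal. Every element is conjugate to a diagonal one, so the cones agree. Thus (ii) holds. ∎

## VII. Concluding remarks

Under (P3), associative multiplication is a consequence of the order and the bracket. A system of the type (GM)+(P1) can differ from operator quantum theory only if its commuting variables fail to be lattice ordered in the sense of (P3a), or if that property is unstable under small commutators. The theorem also shows that any modulus of stability improves to a square root.

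The result concerns bounded brackets, so it does not cover Poisson algebras of smooth functions. It does not decide the existence of the lattice systems with invariant Lie products proposed in [1]. We also do not know whether (P3a) alone forces a Jordan product in infinite dimensions. Example 2 shows that it cannot force an associative one.

## VIII. Comment on the sources

The framework is Petrov's [1]. The finite-dimensional theory of invariant cones and its infinite-dimensional extensions are surveyed by Neeb [10]. That theory relies largely on root decompositions, which need not exist here. Starting from functions of individual observables, without a bilinear product, goes back to Segal [11]. Fritz [12] proposed combining the commuting structure with an action by inner automorphisms.

The closest characterizations are the following.

- Connes [13] uses orientations of homogeneous self-dual cones.
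- Alfsen and Shultz [9,14] single out C\*-algebras among JB-algebras by a dynamical correspondence, which ties the generators to a given Jordan product. Niestegge [15] extends this to more general bilinear products.
- Barnum, Müller and Ududec [16] and Barnum and Hilgert [17] derive complex quantum theory from spectrality, strong symmetry and observability of energy, in finite dimensions. Niestegge [15] notes that the methods of [16] fail in infinite dimensions. Our hypotheses differ from theirs and include no transitivity assumption.
- Landsman [18] postulates transition probabilities and the qubit structure on pairs of pure states.
- Kapustin [19] uses composite systems.
- Roelands and Tiersma [20] characterize JB-algebras by gauge-reversing bijections of the open cone. Tiersma [21] obtains C\*-algebras by requiring such bijections on the matrix cones of an operator system.

None of these characterizations is used in our proof. Several techniques are borrowed. The elements $q_j$ imitate the excision of pure states [22], and the density argument in Proposition 1 imitates Kadison transitivity. The identity (13) and the induction in Lemma 12 are standard in Jordan triple theory [23]. The computation in Lemma 7 is the usual highest-weight argument for $\mathfrak{sl}_2$.
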